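\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\title{Tight Bounds for Separators and Independence\\ in Hyperbolic Uniform Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study intersection graphs of $n$ hyperbolic disks with a common radius $r$. Bl\"asius, von der Heydt, Kisfaludi-Bak, Wilhelm, and van Wordragen (SoCG 2025) proved that these graphs have balanced separators covered by $\Oh((1+1/r)\log n)$ cliques, and asked whether fewer cliques suffice for large $r$. We determine the optimal bound for all $n$ and $r$.

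First, we show that $\Oh(1+\frac1s\log(1+s\sqrt{\alpha}))$ cliques suffice, where $s=\min\{r,1\}$ and $\alpha\le n$ is the independence number. Second, we give a matching lower bound for every $n$ and $r$, using graphs of bounded clique number. In particular, for every $r\ge1$ there are such graphs of treewidth $\Omega(\log n)$. For logarithmic radius, the best previous bound with bounded clique number was $\Omega(\log\log n)$.

We then determine the complexity of \textsc{Independent Set} for all radii. An independent set of size $k$ can be found in $n^{\Oh(1+\frac1r\log(1+r\sqrt k))}$ time, and a $(1-\eps)$-approximation in $n^{\Oh(1+\frac1r\log(1+r/\eps))}$ time, with no assumption on the ply. Both exponents are optimal up to constant factors, under ETH and Gap-ETH respectively.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{hyperbolic uniform disk graph} (HUDG) of radius $r$ has one vertex for each of $n$ closed disks of radius $r$ in the hyperbolic plane, and one edge for each pair of disks that meet. Since the hyperbolic plane cannot be rescaled, the radius matters. Every Euclidean unit disk graph is a HUDG of sufficiently small radius~\cite{BFKS23}. At the other extreme, random disks of radius about $\log n$ give hyperbolic random graphs, a model of complex networks~\cite{KPKVB10}. This paper addresses the following question.

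\begin{center}
\fbox{\parbox{0.88\textwidth}{For each radius $r$, how large are the separators of HUDGs in the worst case, and how hard is it to find large independent sets in them?}}
\end{center}

Every HUDG is a Euclidean disk graph, which gives bounds that ignore $r$. There is a balanced separator covered by $\Oh(\sqrt n)$ cliques~\cite{BBKMZ20}. \textsc{Independent Set} can be solved in $2^{\Oh(\sqrt n)}$ time~\cite{BBKMZ20} or $n^{\Oh(\sqrt k)}$ time~\cite{MP22}, and it can be $(1-\eps)$-approximated in $n^{\Oh(1/\eps)}$ time~\cite{Chan03}. The last bound is optimal for Euclidean unit disks under Gap-ETH~\cite{CKO26}. For constant $r$, Kisfaludi-Bak~\cite{KB20} obtained separators with $\Oh(\log n)$ cliques, an $n^{\Oh(\log n)}$ algorithm, and a matching lower bound under the Exponential Time Hypothesis (ETH).

Arbitrary radii were treated by Bl\"asius, von der Heydt, Kisfaludi-Bak, Wilhelm, and van Wordragen~\cite{BHKWW25}. They gave separators covered by $\Oh((1+1/r)\log n)$ cliques and an exact algorithm with running time $n^{\Oh(1+\frac1r\log k)}$. For disks of \emph{ply} $\ell$ (no point lies in more than $\ell$ disks), they gave an approximation scheme with running time $\Oh(n^4\log n)+n\cdot(\ell/\eps)^{\Oh(1+\frac1r\log(\ell/\eps))}$. They asked whether the separator bound can be lowered for large $r$, and whether the dependence on the ply can be avoided.

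Bl\"asius, Dohse, Haun, and Merker~\cite{BDHM26} answered the first question up to a factor of $\log\log n$. For radius $\Theta(\log n)$, they built HUDGs with clique number $\Oh(\log\log n)$ and treewidth $\Omega(\log n)$, and HUDGs with bounded clique number and treewidth $\Omega(\log\log n)$.

\paragraph{Our contribution.}
Our bounds are expressed by the two functions
\[
\tau(k,r)=1+\frac1r\ln\bigl(1+r\sqrt k\bigr)
\qquad\text{and}\qquad
\sigma(k,r)=\tau(k,\min\{r,1\}).
\]
For $k\ge2$ they have the following orders of magnitude.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & r\le 1/\sqrt k & 1/\sqrt k\le r\le1 & r\ge1\\ \hline
\sigma(k,r) & \sqrt k & \frac1r\log(2+r^2k) & \log k\\
\tau(k,r) & \sqrt k & \frac1r\log(2+r^2k) & 1+\frac1r\log k
\end{array}
\]
Hidden constants are absolute unless stated otherwise, so $r$ may depend on $n$. Our first result is a stronger separator theorem.

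\begin{theorem}\label{thm:sep}
Every $n$-vertex HUDG of radius $r$ and independence number $\alpha$ has a balanced separator covered by $\Oh(\sigma(\alpha,r))$ cliques, which can be computed in $\Oh(n^2)$ time. One covered by $\Oh(\sigma(n,r))$ cliques can be computed in $\Oh(n\log n)$ time.
\end{theorem}

Compared with~\cite{BHKWW25}, this replaces $n$ by $\alpha$ and sharpens the logarithm for small radii. For example, at $r=\log n/\sqrt n$ the earlier bounds give $\Oh(\sqrt n)$ cliques, whereas Theorem~\ref{thm:sep} gives $\Oh(\sqrt n\log\log n/\log n)$. Our main result is that no further improvement is possible at any radius.

\begin{theorem}\label{thm:lower}
For every $n\ge1$ and $r>0$ there is an $n$-vertex HUDG of radius $r$ and clique number at most $156$ in which every balanced separator has $\Omega(\sigma(n,r))$ vertices.
\end{theorem}

Covering such a separator takes $\Omega(\sigma(n,r))$ cliques. So the logarithmic factor is needed for all $r\ge1$, which settles the question of~\cite{BHKWW25}. For bounded clique number, the treewidth bound $\Omega(\log\log n)$ of~\cite{BDHM26} rises to $\Omega(\log n)$. In fact we obtain the extremal treewidth in terms of all three parameters.

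\begin{corollary}\label{cor:tw}
Let $r>0$ and $156\le\omega\le n$. The largest treewidth of an $n$-vertex HUDG of radius $r$ and clique number at most $\omega$ is $\Theta(\omega\cdot\sigma(n/\omega,r))$.
\end{corollary}

For algorithms, the relevant function is $\tau$. We assume that the disk centers are part of the input.

\begin{theorem}\label{thm:exact}
In a HUDG of radius $r$, an independent set of size $k$ can be found, or shown not to exist, in $n^{\Oh(\tau(k,r))}$ time. A maximum independent set can be found in $n^{\Oh(\tau(\alpha,r))}$ time, and also in $(2+\min\{r,1\}\sqrt n)^{\Oh(\tau(n,r))}$ time.
\end{theorem}

Only the case $r<1$ of this theorem is new. For $r\ge1$ we use the algorithm of~\cite{BHKWW25}. Since Theorem~\ref{thm:sep} depends on $\alpha$ and not on $n$, we can also remove the ply from the exponent of the approximation scheme.

\begin{theorem}\label{thm:approx}
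Let $\eps\in(0,1/2]$. In a HUDG of radius $r$ and ply $\ell$, a $(1-\eps)$-approximate maximum independent set can be found in time
\[
\Oh(n^2)+n\cdot\min\{n,\ell/\eps\}^{\Oh(\tau(\eps^{-2},r))}.
\]
\end{theorem}

For constant $r$ and arbitrary ply this is $n^{\Oh(\log(1/\eps))}$, and for $r\ge\log(1/\eps)$ it is $n^{\Oh(1)}$. Finally, the exponents of both algorithms are optimal.

\begin{theorem}\label{thm:hard}
Assuming ETH for (i) and (ii), and Gap-ETH for (iii), there are constants $\gamma,\tau_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] Fix $k$ and a rational $r>0$ with $\tau(k,r)\ge\tau_0$. No algorithm decides in $\Oh(n^{\gamma\tau(k,r)})$ time whether a HUDG of radius $r$ has an independent set of size $k$.
\item[(ii)] Let $r=r(n)$ be positive, rational, and computable in time polynomial in $n$, with $r(n)=o(\log n)$ and $r(n+1)=\Theta(r(n))$. No algorithm solves \textsc{Independent Set} on $n$-vertex HUDGs of radius $r(n)$ in $(2+\min\{r,1\}\sqrt n)^{o(\tau(n,r))}$ time.
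\item[(iii)] Fix $\eps\in(0,1/2]$ and a rational $r>0$ with $\tau(\eps^{-2},r)\ge\tau_0$. No algorithm finds a $(1-\eps)$-approximate maximum independent set in HUDGs of radius $r$ in $\Oh(n^{\gamma\tau(\eps^{-2},r)})$ time.
\end{enumerate}
In (i) and (iii), the hidden constants may depend on the fixed parameters.
\end{theorem}

Part (ii) shows that the $n^{\Oh(\log n/r)}$ algorithm of~\cite{BHKWW25} is optimal throughout $1\le r=o(\log n)$. Part (i), applied with $\eps<1/k$, rules out approximation schemes with running time $f(\eps)n^{\Oh(1)}$ for each fixed rational radius. This answers the question of~\cite{BHKWW25} on ply-independent schemes of that form negatively, and Theorem~\ref{thm:approx} gives the best possible substitute.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the ideas. Sections~\ref{sec:sep} and~\ref{sec:lower} prove the structural results, and Sections~\ref{sec:exact}--\ref{sec:hard} the algorithmic ones. Section~\ref{sec:conclusion} lists open problems.

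\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and treewidth.}
We identify vertices with their disks. A vertex set $X$ of an $n$-vertex graph $G$ is a \emph{balanced separator} if no component of $G-X$ has more than $2n/3$ vertices. We use standard facts on tree decompositions~\cite{CFK15}. In particular, a graph of treewidth $w$ has a balanced separator with at most $w+1$ vertices.

\paragraph{Hyperbolic geometry.}
In the Poincar\'e disk model, hyperbolic disks are Euclidean disks, and lines through the origin are straight. A disk of radius $\rho$ has area $4\pi\sinh^2(\rho/2)$.

For constructions we use the upper half-plane, where points $(x,y)$ and $(x',y')$ at distance $d$ satisfy $\sinh^2(d/2)=((x-x')^2+(y-y')^2)/(4yy')$. Given $r$, the \emph{disk at $(\xi,u)$} is the disk of radius $r$ centered at $(2\xi\sinh r,e^{-u})$. Substituting, the disks at $(\xi,u)$ and $(\xi',u')$ meet if and only if
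\begin{equation}\label{eq:phi}
\phi:=(\xi-\xi')^2e^{u+u'}+\frac{\sinh^2((u-u')/2)}{\sinh^2r}\le1.
\end{equation}

Every finite set of points with nonnegative weights has a \emph{centerpoint} $o$: each open half-plane bounded by a line through $o$ contains at most two thirds of the total weight. As noted in~\cite{BHKWW25}, this follows from the Euclidean statement in the Beltrami--Klein model. A centerpoint can be computed in polynomial time, and in linear time for unit weights~\cite{JM94}. Our algorithms use exact real arithmetic, while our hardness results hold for rational coordinates.

\paragraph{The function $\tau$.}
We allow any real $k>0$. The value $\tau(k,r)$ increases with $k$, decreases with $r$, and is at most $1+\sqrt k$. Changing an argument by a constant factor changes it by at most a constant factor. For $0<c\le1/8$ and $z>0$ we have
\begin{equation}\label{eq:growth}
0\le t\le\frac cr\ln(1+rz)\quad\Longrightarrow\quad t\,e^{4rt}\le cz.
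\end{equation}
Indeed, with $\lambda=\ln(1+rz)$ we get $te^{4rt}\le\frac cr\lambda e^{\lambda/2}\le\frac cr(e^\lambda-1)=cz$.

\paragraph{Hardness assumptions.}
By the sparsification lemma~\cite{IPZ01}, ETH gives a constant $c_0>0$ such that satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in $\Oh(2^{c_0m})$ time. Gap-ETH~\cite{Dinur16,MR17} asserts that, for some $c_0>0$ and $\eta\in(0,1)$, this time does not even suffice to tell satisfiable formulas from those in which every assignment falsifies more than $\eta m$ clauses.

\section{Overview of our techniques}\label{sec:overview}

\subsection{Balanced separators}

As in~\cite{KB20,BHKWW25}, the separator consists of the disks that meet a line through a centerpoint. We choose the direction at random, as in~\cite{Fu11,KB20}. Disks near the centerpoint are handled by a box covering taken from~\cite{BHKWW25}. The additional observation is that the distant disks of any one clique are seen under a small angle, however large $r$ is. So we can count cliques where one would otherwise count vertices, and $\Oh(\alpha)$ cliques cover the graph.

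\subsection{Graphs without small separators}

For $r\le1$, a piece of a hyperbolic grid works. For large $r$ we start from $\Theta(\log n)$ rows of disks, each twice as dense as the previous one. The construction of~\cite{BDHM26} is also based on such levels. The difficulty is that a disk reaches into many later rows, which creates large cliques.

We show that the overlap is bounded on average along every vertical line. We then delete each disk located where the overlap exceeds a constant. This bounds the clique number but cuts the rows into pieces. However, from a place of low overlap one can descend to the last row without the overlap growing much, by following a number whose binary digits alternate. Hence each point of the last row is still spanned by $\Omega(\log n)$ nearly disjoint arches. A small separator misses one arch over each point, and the surviving arches reconnect the last row.

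\subsection{Algorithms and hardness}

For $r\le1$, the separators give a tree decomposition whose bags contain few independent sets. The approximation scheme applies separators until each piece has independence number $\Oh(\eps^{-2})$, and then solves the pieces exactly.

For hardness, we lay out a $t\times t$ grid of chains of touching disks, using $\Oh(t^2e^{4rt})$ disks, and encode values by tiny displacements. In the hyperbolic plane the horizontal chains are not straight. We deal with this by making the vertical displacements much smaller than the horizontal ones.

\section{Balanced separators in HUDGs}\label{sec:sep}

Throughout this section, $G$ is a HUDG of radius $r$, and $s=\min\{r,1\}$. Note that $s/2\le\tanh r\le s$.

\subsection{Lines that meet few cliques}

The first lemma is essentially the box covering of~\cite{BHKWW25}.

\begin{lemma}\label{lem:segment}
The disks that meet a line segment of length $\lambda$ can be covered by $\Oh(1+\lambda/s)$ cliques.
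\end{lemma}
\begin{proof}
Project the centers of these disks orthogonally onto the line containing the segment. If a projection falls outside the segment, then the disk contains an endpoint of the segment. Two cliques cover all such disks.

Cut the segment into $\Oh(1+\lambda/s)$ pieces of length at most $\tanh r$. Consider two centers on the same side of the line, at distances $y,y'\in[0,r]$ from it, whose projections lie in one piece at distance $\delta$ from each other. As $\cosh\delta-1\le\delta^2\le\tanh^2r$, the distance $d$ between the centers satisfies
\[
\cosh d=\cosh(y-y')+\cosh y\cosh y'\,(\cosh\delta-1)\le\cosh r+\sinh^2r\le\cosh2r.
\]
So each piece contributes two cliques.
\end{proof}

\begin{lemma}\label{lem:random}
Let $o$ be a point and let $k>0$ be real. The disks can be classified as \emph{near} or \emph{far} so that the following hold.
\begin{enumerate}
\item[(a)] Every line through $o$ contains a segment of length at most $4s\,\sigma(k,r)$ that meets all near disks met by the line.
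\item[(b)] For every clique $C$, a uniformly random line through $o$ meets a far disk of $C$ with probability at most $4\sigma(k,r)/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $R$ by $2\sinh(R/2)=s\sqrt k$. Then
\[
R\le2\ln(1+s\sqrt k)\le2s\,\sigma(k,r)
\qquad\text{and}\qquad
s^2k=4\sinh^2(R/2)\le R\sinh R,
\]
where the last step uses $\tanh(R/2)\le R/2$. A disk is far if it does not contain $o$ and its tangent segments from $o$ are longer than $R$. Otherwise it is near.

Place $o$ at the origin of the Poincar\'e disk. A ray from $o$ that meets a disk not containing $o$ enters it no later than at the tangent length. So the segment of length $2R$ centered at $o$ satisfies (a).

A far disk with tangent length $t$ is seen from $o$ under an angle $2\theta$. The right triangle formed by $o$, a point of tangency, and the center gives
\[
\theta\le\tan\theta=\frac{\tanh r}{\sinh t}\le\frac{s}{\sinh R}.
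\]
The far disks of $C$ meet pairwise, and hence so do their arcs of directions. The union of these arcs is thus an arc of length at most $6s/\sinh R$. The probability in (b) is at most $6s/(\pi\sinh R)\le2R/(sk)\le4\sigma(k,r)/k$.
\end{proof}

\begin{lemma}\label{lem:line}
Given a point $o$ and a partition of $G$ into $q$ cliques, we can find in $\Oh(n\log n)$ time a line through $o$ such that the disks meeting it are covered by $\Oh(\sigma(q,r))$ cliques.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:random} with $k=q$. By (b), some line through $o$ meets far disks of at most $4\sigma(q,r)$ classes of the partition. The far disks of a class occupy one arc of directions, so a sweep over these arcs finds such a line. By (a) and Lemma~\ref{lem:segment}, a further $\Oh(\sigma(q,r))$ cliques cover the near disks that meet it.
\end{proof}

\subsection{Separators and tree decompositions}

A partition into few cliques comes from a standard greedy argument; compare~\cite{MBHRR95,BHKWW25}.

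\begin{lemma}\label{lem:pierce}
In $\Oh(n^2)$ time we can find an independent set $I$ and a set of at most $25|I|$ points, and assign each disk to one of these points that it contains.
\end{lemma}
\begin{proof}
View the disks as Euclidean disks in the Poincar\'e model. Let $D$ be a smallest one, with Euclidean center $c$ and radius $\rho$. Each disk that meets $D$ contains a disk of radius $\rho$ whose center is within $2\rho$ of $c$. It therefore contains one of the $25$ points of $c+\rho\{-2,\dots,2\}^2$, and we assign it to that point. Add $D$ to $I$, remove all disks that meet $D$, and repeat. Points to which no disk is assigned are discarded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $o$ be a centerpoint of the disk centers. For any line through $o$, the disks that meet it form a balanced separator. Indeed, every other disk lies strictly on one side, and each side holds at most $2n/3$ centers. Now apply Lemma~\ref{lem:line}, either to the at most $25\alpha$ cliques given by Lemma~\ref{lem:pierce}, or to the partition into $n$ single vertices.
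\end{proof}

We also need the usual passage from separators to tree decompositions~\cite{CFK15,BBKMZ20}, in the following form. A line \emph{meets} a clique if it meets one of its disks.

\begin{lemma}\label{lem:td}
Let $\cP$ be a partition of $G$ into cliques, each with a positive integer cost of at most $B$. Suppose that through every point there is a line such that the classes it meets have total cost at most $B$. Then we can compute in polynomial time a tree decomposition of $G$ in which every bag is a union of classes of total cost at most $8B$.
\end{lemma}
\begin{proof}
Let $H$ be obtained from $G$ by contracting each class. It suffices to decompose $H$. We recurse on connected sets $U$ of $H$ whose neighborhood $Y$ has cost at most $6B$, starting with the components of $H$.

For each class in $Y$, put its cost as a weight on the center of one of its disks, and take a centerpoint (any point if $Y=\emptyset$). Among the $\Oh(n)$ combinatorially different lines through it, choose one for which the set $X$ of classes met is cheapest. A class outside $X$ lies entirely on one side of this line. So the part of $Y$ in any one component of $H-X$ has cost at most $4B$.

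Pick any $C\in U$ and create the bag $Y\cup(X\cap U)\cup\{C\}$, of cost at most $8B$. Let $U'$ be a component of what remains of $U$ after removing this bag. All neighbors of $U'$ are in the bag. Each of them lies in $X$, equals $C$, or belongs to $Y$ and to the component of $H-X$ containing $U'$. Their total cost is at most $B+B+4B=6B$. We recurse on each such $U'$ and attach the results below the bag.
\end{proof}

\section{HUDGs without small separators}\label{sec:lower}

The graphs in this section may contain identical disks. All edges that we rely on have $\phi<1$, so a small perturbation would make the disks distinct without affecting any bound. Isolated disks can always be added far away.

\subsection{Large-radius case}

Let $r\ge1$, let $n$ be sufficiently large, and put $L=\lfloor\frac12\log_2n\rfloor$. A \emph{tile} of \emph{level} $j\in\{0,\dots,L\}$ is an interval $I=[a2^{-j},(a+1)2^{-j})$ with $a\in\Z$. We write $x_I$ for its midpoint. Distinct tiles have distinct midpoints, and the midpoints of tiles of level at most $t$ are multiples of $2^{-t-1}$.

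We represent a tile $I$ of level $j$ by the disk at $(x_I/2,\,j\ln2)$. By~\eqref{eq:phi}, consecutive tiles of one level have $\phi=1/4$. A tile and either of its halves have $\phi=1/32+1/(8\sinh^2r)<1$. So these pairs are adjacent. Conversely, adjacent tiles $I$ and $J$ of levels $j$ and $i$ satisfy
\begin{equation}\label{eq:adj}
|x_I-x_J|\le2\cdot2^{-(i+j)/2}.
\end{equation}
This suggests measuring the overlap at position $x$ and level $j$ by the \emph{load}
\[
\Lambda_A(x,j)=\#\bigl\{\text{tiles $J$ of some level $i\le j$ with }|x_J-x|\le A\cdot2^{-(i+j)/2}\bigr\}.
\]

\begin{lemma}\label{lem:load}
The load has the following properties.
\begin{enumerate}
\item[(a)] If $|x-x'|\le B\cdot2^{-j}$, then $\Lambda_A(x',j)\le\Lambda_{A+B}(x,j)$.
\item[(b)] For every $x$ we have $\sum_{j=0}^L\Lambda_5(x,j)\le42(L+1)$.
\item[(c)] If $2^jx\in\Z+\frac13$ and $j\le j'\le L$, then $\Lambda_3(x,j')\le\Lambda_3(x,j)+63$.
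\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the triangle inequality, as $2^{-j}\le2^{-(i+j)/2}$ for $i\le j$.

For (b), suppose that a tile $J$ of level $i$ is counted in $\Lambda_5(x,j)$, and let $t=\lfloor(i+j)/2\rfloor$. Then $i\le t\le L$, so $x_J$ is a multiple of $2^{-t-1}$ within distance $5\cdot2^{-t}$ of $x$. For each $t$ this leaves at most $21$ tiles. Each pair $(J,t)$ arises from at most two values of $j$.

For (c), let $J$ be a tile of level $i$ counted in $\Lambda_3(x,j')$. If $i\le j$, then $J$ is also counted in $\Lambda_3(x,j)$. If $i>j$, then $2^{i+1}x$ has distance $1/3$ from $\Z$, and hence $2^{-i}/6\le|x_J-x|\le3\cdot2^{-(i+j')/2}$. This forces $j'-8\le i\le j'$. Each of these nine levels has at most seven midpoints within $3\cdot2^{-i}$ of $x$.
\end{proof}

Call the tiles of level $L$ \emph{floor tiles}. We \emph{keep} all floor tiles, and we keep a tile $I$ of level $j<L$ if $\Lambda_2(x_I,j)\le147$. For an integer $W$, the graph $G_W$ consists of the kept tiles contained in $[0,W)$, with three copies of each floor tile and one copy of each other tile.

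Each unit interval contributes $3\cdot2^L$ floor vertices and fewer than $2^L$ others. We choose $W$ maximal such that $G_W$ has at most $n$ vertices. Then $G_W$ has at least $n-4\sqrt n$ vertices, and at least three quarters of them are floor vertices. Let $G$ be $G_W$ padded with isolated disks to exactly $n$ vertices.

\begin{lemma}\label{lem:clique}
The clique number of $G$ is at most $156$.
\end{lemma}
\begin{proof}
By~\eqref{eq:adj}, a clique contains at most three floor tiles, and thus at most nine floor vertices. Among its other tiles, let $I$ have the largest level $j$. By~\eqref{eq:adj}, all of these other tiles are counted in $\Lambda_2(x_I,j)\le147$.
\end{proof}

The \emph{arch} of level $j$ with \emph{span} $[a,b]$ consists of the tiles of level $j$ that meet $[a,b]$, together with the tiles of levels greater than $j$ that contain $a$ or $b$. The disks of an arch form a connected graph.

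\begin{lemma}\label{lem:cross}
Two arches with spans $[a,b]$ and $[a',b']$, where $a\le a'\le b\le b'$, share a tile.
\end{lemma}
\begin{proof}
Let their levels be $j$ and $j'$. If $j\le j'$, both contain the tile of level $j'$ containing $b$. If $j>j'$, both contain the tile of level $j$ containing $a'$.
\end{proof}

Given a vertex set $X$, a tile is \emph{hit} if one of its copies is in $X$. An arch is \emph{intact} if all its tiles are present in $G$ and none is hit.

\begin{lemma}\label{lem:arch}
If $|X|<(L+1)/6$, then for every $x\in[2,W-2]$ there is an intact arch whose span contains $[x-2^{-L},x+2^{-L}]$ and has length less than $4$.
\end{lemma}
\begin{proof}
For each level $j$, let $x_j^-<x<x_j^+$ be the points of $2^{-j}(\Z+\frac13)$ whose distance from $x$ lies in $[2^{-j},2^{-j+1})$. Let $A_j$ be the arch of level $j$ with span $[x_j^-,x_j^+]$. This span has the required properties and lies in $(0,W)$.

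By Lemma~\ref{lem:load}(b), at least $(L+1)/2$ levels $j$ satisfy $\Lambda_5(x,j)\le84$. We claim that for such $j$ all tiles of $A_j$ are kept. A tile $I\in A_j$ of level $j$ has $|x_I-x|\le3\cdot2^{-j}$, so $\Lambda_2(x_I,j)\le\Lambda_5(x,j)\le84$ by Lemma~\ref{lem:load}(a). A tile $I\in A_j$ of level $j'>j$ contains a point $x^*\in\{x_j^-,x_j^+\}$. Parts (a), (c), and (a) of Lemma~\ref{lem:load} give
\[
\Lambda_2(x_I,j')\le\Lambda_3(x^*,j')\le\Lambda_3(x^*,j)+63\le\Lambda_5(x,j)+63\le147.
\]

Next, a tile $I$ of level $j'$ lies in at most three of the arches $A_j$. One of them may be $A_{j'}$. For any other, $j<j'$ and $I$ contains $x_j^-$ or $x_j^+$. This cannot happen for two levels with $j_1+2\le j_2<j'$, because the distances of the two points from $x$ would differ by more than $2^{-j_1}-2^{-j_2+1}>2^{-j'}$.

So $X$ hits fewer than $(L+1)/2$ of the arches $A_j$, and one of those present in $G$ is intact.
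\end{proof}

\begin{lemma}\label{lem:large}
For sufficiently large $n$, every balanced separator of $G$ has at least $\frac1{12}\log_2n$ vertices.
\end{lemma}
\begin{proof}
Suppose that $|X|<\frac1{12}\log_2n\le(L+1)/6$. Let $F$ be the set of midpoints of floor tiles in $[2,W-2]$. For each $x\in F$ whose tile is hit, take the arch from Lemma~\ref{lem:arch} and call it \emph{long}. For any two consecutive points of $F$ whose tiles are not hit, take the arch of level $L$ with these points as the ends of its span, and call it \emph{short}.

All these arches are intact, and their spans cover $[\min F,\max F]$. Choose an inclusion-minimal subfamily that still covers this interval, and sort it by left endpoints. Consecutive members satisfy the condition of Lemma~\ref{lem:cross}. Hence all chosen arches lie in one component of $G-X$.

A point of $F$ outside the spans of the long arches is an endpoint of a chosen short arch, so all copies of its tile lie in this component. There are at most $|X|$ long arches, and each span has length less than $4$. Thus the component misses only $\Oh(L2^L)=\Oh(\sqrt n\log n)$ floor vertices. It has at least $(3/4-o(1))n$ vertices, so $X$ is not a balanced separator.
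\end{proof}

\begin{remark}
If $r\ge2\ln n$, then the disk at $(0,-r)$ meets all disks of $G_W$. Indeed, these have $0\le\xi\le\sqrt n$ and $0\le u\le\frac12\ln n\le r/4$, so $\phi\le n^{3/2}e^{-r}+(5/8)^2<1$. Bounded clique number and treewidth $\Omega(\log n)$ therefore occur already in the neighborhood of one vertex. Such graphs are the \emph{strongly hyperbolic} ones considered in~\cite{BFKS23,BDHM26}.
\end{remark}

\subsection{Small-radius case}

\begin{lemma}\label{lem:small}
Let $r\le1$, and suppose that $L=\lfloor\frac1{8r}\ln(1+r\sqrt n)\rfloor\ge1$. There is an $n$-vertex HUDG of radius $r$ and clique number at most $110$ in which every balanced separator has more than $L/10$ vertices.
\end{lemma}
\begin{proof}
Let $M\ge L$ be real. For $i=0,\dots,L-1$, \emph{row $i$} divides $[0,M/2]$ into $\lceil Me^{ri}\rceil$ closed intervals of equal length. This length is between $e^{-ri}/4$ and $e^{-ri}/2$. An interval of row $i$ with midpoint $\xi$ is represented by the disk at $(\xi,ri)$.

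By~\eqref{eq:growth}, $Le^{4rL}\le\sqrt n/8$. So for $M=L$ there are at most $2L^2e^{rL}\le n$ disks. Take the largest $M$ for which there are at most $n$. Then there are more than $n-L\ge7n/8$, and we pad with isolated disks.

By~\eqref{eq:phi}, consecutive intervals of a row have $\phi\le1/4$, and intersecting intervals of consecutive rows have $\phi\le e^r/4+1/4<1$. These pairs are adjacent. Conversely, adjacent disks in rows $i$ and $i'$ have $|i-i'|\le2$ and $|\xi-\xi'|\le e^{-r(i+i')/2}\le e\cdot e^{-ri'}$. A closed neighborhood thus has at most $\lfloor8e+1\rfloor=22$ vertices in each of five rows.

Let $|X|\le L/10$. Some row avoids $X$. Call a point of $[0,M/2]$ \emph{blocked} if it lies in an interval of $X$. The blocked points have measure at most $|X|/2\le M/20$, so in each row at most a tenth of the intervals are entirely blocked. The intervals containing an unblocked point form a connected subgraph that avoids $X$ and meets every row. Hence the component of the row that avoids $X$ has at least $\frac9{10}\cdot\frac78n>\frac23n$ vertices.
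\end{proof}

\subsection{Combining the two cases}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Use Lemmas~\ref{lem:clique} and~\ref{lem:large} if $r\ge1$, and Lemma~\ref{lem:small} if $r\le1$. When they do not apply, $\sigma(n,r)$ is bounded by a constant. In that case a path suffices, since its balanced separators are nonempty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
For the upper bound, apply Lemma~\ref{lem:random} with $k=n/\omega$ to single vertices. A random line through any point meets at most $4\omega\sigma(k,r)$ far disks in expectation. By Lemma~\ref{lem:segment}, it meets $\Oh(\omega\sigma(k,r))$ near disks. Now use Lemma~\ref{lem:td} with single vertices of cost $1$ as classes.

For the lower bound, let $b=\lfloor\omega/156\rfloor$, and let $H$ be the graph of Theorem~\ref{thm:lower} on $\lfloor n/b\rfloor$ vertices. Replace each disk by $b$ copies and pad to $n$ vertices. The clique number is at most $\omega$. Take any tree decomposition of the result, and retain in each bag those vertices of $H$ whose copies all lie in that bag. Since every clique is contained in a bag, this is a tree decomposition of $H$. So some original bag has at least $b(\mathrm{tw}(H)+1)=\Omega(\omega\sigma(n/\omega,r))$ vertices.
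\end{proof}

\section{Exact algorithm for independent set}\label{sec:exact}

For large radii we rely on the following result.

\begin{theorem}[\cite{BHKWW25}]\label{thm:known}
Whether a HUDG of radius $r$, given by its disk centers, has an independent set of size $k$ can be decided in $n^{\Oh(1+\frac1r\log k)}$ time.
\end{theorem}

For small radii we use logarithmic clique weights, as in~\cite{BBKMZ20,KB20}.

\begin{lemma}\label{lem:dp}
For $r\le1$, a maximum independent set of a HUDG of radius $r$ can be found in $2^{\Oh(B)}$ time, where $B=\sum_{j=0}^{\lfloor\log_2n\rfloor}\sigma(\min\{\alpha,n/2^j\},r)$.
\end{lemma}
\begin{proof}
Let $Q$ be a maximal set of disk centers with pairwise distances greater than $r$. Assign each disk to a point of $Q$ within distance $r$ of its center. This gives a partition $\cP$ into cliques. As $r\le1$, comparing areas shows that a disk of radius $3r$ contains $\Oh(1)$ points of $Q$.

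This has two consequences. First, $|\cP|=\Oh(\alpha)$, because every point of $Q$ is within $2r$ of a center in a fixed maximum independent set. Second, a segment of length $\lambda$ meets $\Oh(1+\lambda/r)$ classes, because their points in $Q$ are within $2r$ of the segment.

Give a class $C$ the cost $1+\lfloor\log_2|C|\rfloor$, which is the number of integers $j\ge0$ with $|C|\ge2^j$. At most $k_j=\min\{|\cP|,n/2^j\}$ classes have size at least $2^j$. By Lemma~\ref{lem:random} with $k=k_j$, a random line through any point meets $\Oh(\sigma(k_j,r))$ of them in expectation. Summing over $j$, the expected total cost of the classes met is $\Oh(B)$. Also, no class costs more than $1+\lfloor\log_2n\rfloor\le B$.

Lemma~\ref{lem:td} gives a tree decomposition with bags of cost $\Oh(B)$. A bag contains at most $\prod_C(1+|C|)\le2^{\Oh(B)}$ independent sets, where $C$ ranges over its classes. The standard dynamic program over these sets takes $2^{\Oh(B)}n^{\Oh(1)}=2^{\Oh(B)}$ time.
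\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $r\ge1$, the exponent in Theorem~\ref{thm:known} is $\Oh(\tau(k,r))$. Trying $k=1,2,\dots$ and using self-reduction gives a maximum independent set in $n^{\Oh(\tau(\alpha,r))}$ time. This implies the bound in terms of $n$ as well.

For $r\le1$ we have $\sigma=\tau$, and we estimate $B$ in Lemma~\ref{lem:dp}. Clearly $B=\Oh(\tau(\alpha,r)\log n)$. Next let $w=r\sqrt n$. For $k\ge1$ we have $\frac1r\ln(1+r\sqrt k)\ge\ln2$, and hence
\[
B=\Oh\Bigl(\frac1r\sum_{j\ge0}\ln\bigl(1+w2^{-j/2}\bigr)\Bigr).
\]
Each term with $j<2\log_2(2+w)$ is at most $\ln(1+w)$. The remaining terms sum to $\Oh(w/(2+w))=\Oh(\ln(1+w))$. So $B=\Oh(\tau(n,r)\log(2+w))$.

Finally, to find an independent set of size $k$, first run Lemma~\ref{lem:pierce}. Either $|I|\ge k$, or $\alpha<25k$ and we compute a maximum independent set in $n^{\Oh(\tau(k,r))}$ time.
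\end{proof}

\section{Independent set approximation}\label{sec:approx}

We use recursive separation as in~\cite{LT80,Fre87,Chan03,BHKWW25}. Progress is measured by the number of piercing points.

\begin{lemma}\label{lem:division}
Let $T\ge1$. In $\Oh(n^2)$ time we can delete $\Oh(\alpha/\sqrt T)$ cliques and split the remaining disks into pieces, with no edges between pieces, such that each piece is pierced by at most $T$ points.
\end{lemma}
\begin{proof}
Start with the $q_0\le25\alpha$ points of Lemma~\ref{lem:pierce}. A subproblem consists of $q$ of these points and some of the disks assigned to them. If $q\le T$, it becomes a piece. Otherwise, apply Lemma~\ref{lem:line} to a centerpoint of the $q$ points, and delete the disks that meet the resulting line. They are covered by $\Oh(\sigma(q,r))=\Oh(\sqrt q)$ cliques. Every remaining disk lies strictly on one side of the line, and so does its point. We recurse on the two sides, each of which has at most $2q/3$ points.

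For $i\ge0$, consider the subproblems with $T(3/2)^i<q\le T(3/2)^{i+1}$. None is a descendant of another, so their point sets are disjoint, and there are at most $q_0/(T(3/2)^i)$ of them. Together they delete $\Oh(q_0T^{-1/2}(3/2)^{-i/2})$ cliques. The sum over $i$ is $\Oh(\alpha/\sqrt T)$. The recursion has depth $\Oh(\log n)$ and takes $\Oh(n\log n)$ time per level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apply Lemma~\ref{lem:division} with $T=C/\eps^2$, where the constant $C$ is so large that at most $\eps\alpha$ cliques are deleted. They contain at most $\eps\alpha$ vertices of a maximum independent set. So the union of optimal solutions of the pieces has size at least $(1-\eps)\alpha$.

Each of the at most $n$ pieces has independence number at most $T$ and at most $\min\{n,T\ell\}$ vertices. Theorem~\ref{thm:exact} solves it in $\min\{n,T\ell\}^{\Oh(\tau(T,r))}$ time. As $T\ell\le(\ell/\eps)^{\Oh(1)}$ and $\tau(T,r)=\Oh(\tau(\eps^{-2},r))$, the claim follows.
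\end{proof}

\section{Lower bounds for independent set}\label{sec:hard}

We use grid tiling with inequalities and its encoding by displaced disks, both standard in the Euclidean plane~\cite{Marx07,MS14,CFK15}. A hyperbolic version for constant radius appears in~\cite{KB20}, and Euclidean gap versions appear in~\cite{CKO26}. The new task is to find a layout of optimal size for every $r$.

\begin{lemma}\label{lem:reduction}
Let a 3-CNF formula with $m$ clauses, an integer $p\ge1$, and a rational $r>0$ be given. Put $t=2p+2$ and $N=8^{\lceil m/p\rceil}$. We can compute an integer $k_0\le24t^2e^{4rt}$ and a HUDG of radius $r$ with at most $k_0N^2$ vertices such that:
\begin{enumerate}
\item[(a)] if the formula is satisfiable, then $\alpha=k_0$;
\item[(b)] if $\alpha\ge k_0-d$, then some assignment falsifies at most $2d\lceil m/p\rceil$ clauses.
\end{enumerate}
The running time is polynomial in $m$, $t$, $N$, $e^{rt}$, and the encoding length of $r$.
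\end{lemma}

We prove the lemma in the next two subsections.

\subsection{From formulas to grids}

Split the clauses into $p$ groups of at most $\lceil m/p\rceil$ clauses. Number the assignments to the variables of each group by elements of $[N]=\{1,\dots,N\}$. Let $R_{ij}$ be the set of pairs $(z,z')$ such that $z$ satisfies group $i$, $z'$ satisfies group $j$, and the two agree on common variables.

Consider a grid of \emph{cells} $(h,h')$ with $0\le h,h'\le t-1$, without its four corners. Group $i$ \emph{owns} rows and columns $2i-1$ and $2i$, including their cells. Put $\bar z=N+1-z$. Let $\pi_h(z)=z$ for odd $h$ and $\pi_h(z)=\bar z$ for even $h$. Each cell has a list of \emph{labels} $(a,b)$. If row $h$ is owned by group $i$ and column $h'$ by group $j$, the lists are
\begin{align*}
S_{h,h'}&=\{(\pi_h(z),\pi_{h'}(z')):(z,z')\in R_{ij}\},\\
S_{h,0}&=\{(\pi_h(z),\bar z):z\in[N]\}, & S_{h,t-1}&=\{(\pi_h(z),z):z\in[N]\},\\
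S_{0,h'}&=\{(\bar z,\pi_{h'}(z)):z\in[N]\}, & S_{t-1,h'}&=\{(z,\pi_{h'}(z)):z\in[N]\}.
\end{align*}
Group $i$ also owns the following \emph{links}. They join consecutive cells in each of its two rows and two columns, its two cells in each of the border rows $0$ and $t-1$, and its two cells in each of the border columns $0$ and $t-1$. A horizontal link requires that $a$ does not decrease from left to right. A vertical link requires that $b$ does not decrease from row $h$ to row $h+1$.

A satisfying assignment yields labels that satisfy all links with equality. Conversely, call a group \emph{good} if all its cells have been given labels and all its links are satisfied. For a good group $i$, the encoded value $z$ does not decrease as we go right along row $2i-1$, cross the right border link, go left along row $2i$, and cross the left border link. This is a closed walk, so $z$ is constant on it. The same holds for the two columns, and $R_{ii}$ forces the two constants to be equal. Call this value $z_i$. For any two good groups, the cell $(2i,2j)$ shows that $(z_i,z_j)\in R_{ij}$. So a single assignment satisfies all good groups.

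\subsection{From grids to disks}

\paragraph{The layout.}
We first place \emph{nodes}. Cell $(h,h')$ becomes a node at $(20h',u_h)$, where $u_h=4rh$. A vertical link between $(h,h')$ and $(h+1,h')$ gets one node at $(20h',u_h+2r)$. By~\eqref{eq:phi}, it has $\phi=1$ with both cell nodes.

For row $h$, choose an even integer $q_h\in[20e^{u_h},20e^{u_h}+3]$, and call the length $20/q_h$ a \emph{step}. The number $\beta=20e^{u_h}/q_h$ satisfies $3/4\le\beta^2\le1$. Choose $\theta\in[0,r]$ with
\begin{equation}\label{eq:zig}
\beta^2e^{\theta}+\frac{\sinh^2(\theta/2)}{\sinh^2r}=1.
\end{equation}
Such a $\theta$ exists, since the left side is at most $1$ for $\theta=0$ and at least $\frac34e^r+\frac14e^{-r}\ge1$ for $\theta=r$. A horizontal link between $(h,h')$ and $(h,h'+1)$ gets nodes at $\xi=20h'+20i/q_h$ for $0<i<q_h$. They have $u=u_h$ for even $i$ and $u=u_h+\theta$ for odd $i$. By~\eqref{eq:zig}, consecutive nodes along the link, including the two cell nodes, have $\phi=1$.

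Let $k_0$ be the number of nodes. Then $k_0\le24t^2e^{4rt}$. Any two nodes that are not consecutive along a link satisfy $\phi\ge1+\mu$, where $\mu=\min\{r,\frac34e^{-2r}\}$. To see this, we go through the cases.
\begin{itemize}
\item If their $u$-coordinates differ by at least $3r$, then $\phi\ge9/4$. This covers nodes of different rows, vertical link nodes at different heights, and a vertical link node paired with a row not incident to its link.
\item Two vertical link nodes at the same height have $\phi\ge400$.
\item Two nodes of one row are at least two steps apart, so $\phi\ge4\beta^2\ge3$.
\item A vertical link node at height $u_h+2r$ and a node of row $h+1$ differ by at least $2r$ in $u$, and by at least one step of that row in $\xi$. So $\phi\ge1+\frac34e^{-2r}$.
\item A vertical link node at height $u_h+2r$ and a node of row $h$ have $\phi\ge3$ if they are at least two steps apart. If they are one step apart, then~\eqref{eq:zig} and $\theta\le r$ give
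\[
\phi=\beta^2e^{\theta+2r}+\frac{\sinh^2(r-\theta/2)}{\sinh^2r}\ge1+\beta^2(e^{2r}-1)\ge1+r.
\]
\end{itemize}

\paragraph{The disks.}
A cell node gets one disk for each label $(a,b)$ in its list. A horizontal link node gets one disk for each $a\in[N]$, and a vertical link node gets one for each $b\in[N]$. Let $K=N+t+e^{4rt}+1/r$ and $\delta=K^{-C}$ for a large constant $C$. Each disk is displaced from its node $(\xi,u)$ as follows.
\begin{itemize}
\item If it has a value $a$, we add $(a+i/2)\delta^2$ to $\xi$, where $i=\xi q_h/20$ is the position of the node in its row $h$.
\item If it has a value $b$, we add $(b+j/2)\delta^3$ to $u$, where $j=u/(2r)$ is the position of the node in its column.
\end{itemize}
The numbers $i$, $j$, and $1/\mu$ are at most $K^{\Oh(1)}$. So are the first and second derivatives of $\phi$ near any pair of nodes. For large $C$, the disks of one node therefore form a clique, and disks of distinct nonconsecutive nodes are disjoint.

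For consecutive nodes along a horizontal link, with values $a$ on the left and $a'$ on the right, Taylor expansion gives
\[
\phi=1+A\,(a'-a+\tfrac12)\,\delta^2\pm K^{\Oh(1)}\delta^3,
\qquad A=2(\xi'-\xi)e^{u+u'}\ge1.
\]
Consecutive nodes along a vertical link have the same $\xi$, so horizontal displacements contribute only in second order. With values $b$ and $b'$ in order of increasing $u$, we get
\[
\phi=1+\coth r\cdot(b'-b+\tfrac12)\,\delta^3\pm K^{\Oh(1)}\delta^4.
\]
For large $C$, the two disks are thus disjoint exactly if $a\le a'$ in the first case, and exactly if $b\le b'$ in the second. All these inequalities have slack $K^{-\Oh(1)}$. Rounding the half-plane coordinates to $\Oh(\log K)$ bits therefore preserves the graph, and the construction takes the claimed time.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
The graph is partitioned into at most $k_0$ cliques of size at most $N^2$. If the formula is satisfiable, take labels that satisfy all links with equality and copy their values along the links. This selects $k_0$ disjoint disks, which proves (a).

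An independent set of size at least $k_0-d$ has a disk at all but at most $d$ nodes. Each node belongs to a cell or a link, and hence is owned by at most two groups. A group all of whose nodes have a disk is good, because the inequalities chain along each link. So at most $2d$ groups are not good, which proves (b).
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(i) Let $\tau=\tau(k,r)$, and let $t=2p+2$ be the largest even integer not exceeding $\frac1{8r}\ln(1+r\sqrt k)$. For large $\tau_0$ we have $p=\Theta(\tau)$. By~\eqref{eq:growth}, $k_0\le24k/64\le k$. Apply Lemma~\ref{lem:reduction} and add $k-k_0$ isolated disks. The result has an independent set of size $k$ if and only if the formula is satisfiable.

As $k$ and $r$ are fixed, the graph has $\Oh(64^{m/p})$ vertices and is built in $2^{\Oh(m/\tau)}m^{\Oh(1)}$ time. An $\Oh(n^{\gamma\tau})$ algorithm would then take $\Oh(2^{c'\gamma m})$ time for an absolute constant $c'$. For small $\gamma$ and large $\tau_0$, the total time is $\Oh(2^{c_0m})$, which contradicts ETH.

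(ii) Let $E(n)=\tau(n,r)\ln(2+\min\{r,1\}\sqrt n)$, where $r=r(n)$. The assumptions give $\tau(n,r)\to\infty$, $E(n)/\ln n\to\infty$, and $E(n+1)=\Oh(E(n))$. Given a formula with $m$ clauses and a large constant $C'$, we can thus find $n=2^{o(m)}$ with $C'm\le E(n)=\Oh(m)$ by trying $n=1,2,\dots$.

Put $w=r\sqrt n$ and $k=n/(64(2+w))$. Then $r\sqrt k=w/(8\sqrt{2+w})$, so $\tau(k,r)=\Theta(\tau(n,r))$. As in (i), choose $p=\Theta(\tau(n,r))$ with $k_0\le k$. We have $m/p=\Oh(\ln(2+w)/C')$. For large $C'$ this gives $N^2\le64\cdot64^{m/p}\le64(2+w)$, and hence $k_0N^2\le n$.

Build the graph in $n^{\Oh(1)}=2^{o(m)}$ time, pad it with isolated disks to $n$ vertices, and raise the target size accordingly. An algorithm with running time $2^{o(E(n))}=2^{o(m)}$ would contradict ETH.

(iii) Let $c=\eta/400$, and let $t=2p+2$ be the largest even integer not exceeding $\frac cr\ln(1+r/\eps)$. Again $p=\Theta(\tau(\eps^{-2},r))$ for large $\tau_0$. By~\eqref{eq:growth}, $\eps k_0\le24ct\le96cp$. We may assume $m\ge p$.

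If the formula is satisfiable, a $(1-\eps)$-approximation has size at least $k_0-\eps k_0$. Conversely, if there is an independent set of this size, then by Lemma~\ref{lem:reduction}(b) some assignment falsifies at most $2\cdot96cp\cdot2m/p\le\eta m$ clauses. So the approximation decides the gap problem. The running time calculation from (i) now contradicts Gap-ETH.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph{Summary.}
For every radius, the worst-case number of cliques needed to cover a balanced separator of a HUDG is $\Theta(\sigma(n,r))$, and graphs of bounded clique number attain it. The optimal exponents for \textsc{Independent Set} are given by $\tau$, both for exact algorithms and for approximation schemes. The two functions agree for $r\le1$. Beyond that, \textsc{Independent Set} keeps getting easier as $r$ grows, although the separators do not get smaller.

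\paragraph{Future directions.}
We did not optimize the constant $156$, and Corollary~\ref{cor:tw} says nothing about smaller clique numbers. What is the least clique number that permits logarithmic treewidth at every large radius? Our approximation scheme is for the unweighted problem, and it would be interesting to reach the same exponent with vertex weights. Finally, one can ask whether $\tau$ also governs \textsc{Dominating Set} for large radii.

\begin{thebibliography}{99}

\bibitem{BBKMZ20}
M.~de Berg, H.~L. Bodlaender, S.~Kisfaludi-Bak, D.~Marx, and T.~C. van der Zanden.
A framework for exponential-time-hypothesis-tight algorithms and lower bounds in geometric intersection graphs.
\emph{SIAM J. Comput.}, 49(6):1291--1331, 2020.

\bibitem{BDHM26}
T.~Bl\"asius, E.~Dohse, D.~Haun, and L.~Merker.
Product structure and treewidth of hyperbolic uniform disk graphs.
In \emph{SoCG 2026}, LIPIcs 367, article 18. arXiv:2603.18997.

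\bibitem{BFKS23}
T.~Bl\"asius, T.~Friedrich, M.~Katzmann, and D.~Stephan.
Strongly hyperbolic unit disk graphs.
In \emph{STACS 2023}, LIPIcs 254, article 13.

\bibitem{BHKWW25}
T.~Bl\"asius, J.-P. von der Heydt, S.~Kisfaludi-Bak, M.~Wilhelm, and G.~van Wordragen.
Structure and independence in hyperbolic uniform disk graphs.
In \emph{SoCG 2025}, LIPIcs 332, article 21. arXiv:2407.09362.

\bibitem{CKO26}
M.~C\'aceres, S.~Kisfaludi-Bak, and S.~Odak.
Shifting is optimal under Gap-ETH: A lower bound framework for geometric approximation schemes.
arXiv:2607.06069, 2026.

\bibitem{Chan03}
T.~M. Chan.
Polynomial-time approximation schemes for packing and piercing fat objects.
\emph{J. Algorithms}, 46(2):178--189, 2003.

\bibitem{CFK15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Dinur16}
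I.~Dinur.
Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover.
ECCC report TR16-128, 2016.

\bibitem{Fre87}
G.~N. Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
\emph{SIAM J. Comput.}, 16(6):1004--1022, 1987.

\bibitem{Fu11}
B.~Fu.
Theory and application of width bounded geometric separators.
\emph{J. Comput. Syst. Sci.}, 77(2):379--392, 2011.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{JM94}
S.~Jadhav and A.~Mukhopadhyay.
Computing a centerpoint of a finite planar set of points in linear time.
\emph{Discrete Comput. Geom.}, 12:291--312, 1994.

\bibitem{KB20}
S.~Kisfaludi-Bak.
Hyperbolic intersection graphs and (quasi)-polynomial time.
In \emph{SODA 2020}, pages 1621--1638.

\bibitem{KPKVB10}
D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat, and M.~Bogu\~n\'a.
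Hyperbolic geometry of complex networks.
\emph{Phys. Rev. E}, 82:036106, 2010.

\bibitem{LT80}
R.~J. Lipton and R.~E. Tarjan.
Applications of a planar separator theorem.
\emph{SIAM J. Comput.}, 9(3):615--627, 1980.

\bibitem{MR17}
P.~Manurangsi and P.~Raghavendra.
A birthday repetition theorem and complexity of approximating dense CSPs.
In \emph{ICALP 2017}.

\bibitem{MBHRR95}
M.~V. Marathe, H.~Breu, H.~B. Hunt III, S.~S. Ravi, and D.~J. Rosenkrantz.
Simple heuristics for unit disk graphs.
\emph{Networks}, 25(2):59--68, 1995.

\bibitem{Marx07}
D.~Marx.
On the optimality of planar and geometric approximation schemes.
In \emph{FOCS 2007}, pages 338--348.

\bibitem{MP22}
D.~Marx and M.~Pilipczuk.
Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams.
\emph{ACM Trans. Algorithms}, 18(2):13:1--13:64, 2022.

\bibitem{MS14}
D.~Marx and A.~Sidiropoulos.
The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems.
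In \emph{SoCG 2014}.

\end{thebibliography}

\end{document}
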